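\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\ISub}{ISub}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\rest}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Tensor-restriction categories by a universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Heunen and Lemay showed that a tensor-restriction category can be rebuilt from its total maps and its subunits.
We give a short proof, based on one universal property.
It works under weaker hypotheses, which are also necessary, and which correct two of the original axioms.
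\end{abstract}
\maketitle

\section{Introduction}

A partial function consists of a domain of definition and a total function on that domain. \emph{Restriction categories}~\cite{CL} describe domains of definition by idempotents. \emph{Tensor topology}~\cite{EHT} offers another kind of domain, the subunits $S \rightarrowtail I$ of a monoidal category. Heunen and Lemay~\cite{HL} connect the two. From a firm monoidal category $\cat{C}$ they build a restriction category $\cS[\cat{C}]$, in which a map $A \to B$ is a subunit $S$ together with a map $A \otimes S \to B$ of $\cat{C}$. Their main theorem~\cite[Theorem~5.16]{HL} says that a firm restriction category $\cat{X}$ satisfying seven axioms (TR1)--(TR7) is isomorphic to $\cS[\cT[\cat{X}]]$, where $\cT[\cat{X}]$ is its category of total maps.

This article proves that theorem in about a page. Each subunit $S$ has a canonical partial map $d \colon I \to S$, and $A \otimes d \colon A \to A \otimes S$ is universal among the maps out of $A$ with its domain of definition. The functor $\cS[\cT[\cat{X}]] \to \cat{X}$ that precomposes with $A \otimes d$ is therefore bijective, and it preserves all the structure by the interchange law. The original proof, the only one we know of, constructs semilattice morphisms in both directions between subunits and idempotent scalars, factorises every map, and then checks by diagram chases that the factorisation is functorial. We need a single bijection of sets in place of the semilattice morphisms, we never construct the inverse functor, and we do not use the lifting axiom (TR5).

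The axioms need some care. As printed, (TR7) forces every map to be total, which excludes the intended examples. If (TR7) alone is relaxed, the theorem becomes false, because (TR4) applies to too few maps. We therefore work with six axioms that \emph{follow from} the printed seven and that hold in \emph{every} $\cS[\cat{C}]$. So the proof covers the theorem as printed, and also every other category for which its conclusion is true. Wording and numbering refer to the arXiv version of~\cite{HL}; we have not compared it with the journal text.

The functor we use appears in the proof in~\cite{HL}, and Section~6 of that paper already singles out the maps $d$ and suspects redundancy among the axioms. The outline of our argument is the familiar one by which a Kleisli category is recognised from universal arrows, and it parallels the representation of split restriction categories by partial maps in~\cite{CL}. Indeed, $\cS[\cat{C}]$ is a category of parametrised maps~\cite{HT}, and these are Kleisli categories of graded comonads~\cite{CM}.

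Sections~\ref{sec:subunits} and~\ref{sec:construction} contain definitions and standard facts. Section~\ref{sec:main} is the entire proof of the theorem. Section~\ref{sec:converse} adds the converse and the resulting equivalence of categories, and Section~\ref{sec:alternatives} shows by example why the axioms had to change. No result of~\cite{HL} is assumed.

\section{Subunits}\label{sec:subunits}

This section fixes notation for monoidal categories, all of which carry a braiding~$\sigma$. We suppress associators and unitors, and write $A$ for the identity on $A$. A \emph{scalar} $e \colon I \to I$ acts on morphisms by $e \bullet f = e \otimes f = f \otimes e$. Scalars commute with each other, and may be moved freely between the factors of a composite or of a tensor product.

\begin{definition}\cite[Definitions~2.1 and~2.5]{EHT}
A \emph{subunit} is a subobject $s \colon S \rightarrowtail I$ for which $s \otimes S$ is invertible. The category is \emph{firm} if $s \otimes T$ is monic for all subunits $s \colon S \rightarrowtail I$ and $t \colon T \rightarrowtail I$.
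\end{definition}

We use the following facts~\cite[Lemma~2.4, Propositions~2.9 and~4.2]{EHT}. Ordered as subobjects, the subunits of a firm category $\cat{C}$ form a semilattice $\ISub(\cat{C})$, with top $1$ and meet $s \otimes t$. We have $s \leq t$ exactly when $S \otimes t$ is invertible. The identity on an object $A$ factors through $A \otimes t$ exactly when $A \otimes t$ is invertible. The last fact lets us phrase tensor-totality as follows.

\begin{definition}\cite[Definitions~5.1 and~5.3]{HL}
A morphism $f \colon A \to B$ \emph{tensor-restricts} to a subunit $t$ if it factors through $B \otimes t$. It is \emph{tensor-total} if $A \otimes t$ is invertible for every such $t$.
\end{definition}

\section{Restriction categories from subunits}\label{sec:construction}

Next come restriction categories, and the construction that the theorem is about.

\begin{definition}\cite[Section~2.1]{CL}
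A \emph{restriction category} assigns to every $f \colon A \to B$ a map $\rest{f} \colon A \to A$ such that, whenever the composites make sense,
\[
 f \circ \rest{f} = f, \qquad
 \rest{f} \circ \rest{g} = \rest{g} \circ \rest{f}, \qquad
 \rest{g \circ \rest{f}} = \rest{g} \circ \rest{f}, \qquad
 \rest{g} \circ f = f \circ \rest{g \circ f}.
\]
Call $f$ \emph{restriction-total} if $\rest{f} = A$. Write $\cO(A)$ for the set of $e \colon A \to A$ with $\rest{e} = e$. A \emph{restriction inverse} of $f$ is a map $f^\circ$ with $f^\circ \circ f = \rest{f}$ and $f \circ f^\circ = \rest{f^\circ}$.
\end{definition}

By~\cite[Lemmas~2.1 and~2.2]{CL}, $\rest{f}$ is an idempotent in $\cO(A)$, monomorphisms are restriction-total, and $\rest{g \circ f} = \rest{\rest{g} \circ f}$. In particular $\rest{g \circ f} = \rest{f}$ when $g$ is restriction-total.

\begin{definition}\cite[Definition~4.2]{HL}
A \emph{firm restriction category} is a firm monoidal category $\cat{X}$ with a restriction structure satisfying $\rest{f \otimes g} = \rest{f} \otimes \rest{g}$.
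\end{definition}

Its restriction-total maps form a braided monoidal subcategory $\cT[\cat{X}]$ that contains all isomorphisms.

\begin{definition}\label{def:S}\cite[Sections~3 and~4]{HL}
For a firm monoidal category $\cat{C}$, let $\cS[\cat{C}]$ have the objects of $\cat{C}$, with the same tensor product. A morphism $[s,f] \colon A \to B$ is given by a subunit $s$ and a map $f \colon A \otimes S \to B$, subject to $[s,f] = [s \circ m, f \circ (A \otimes m)]$ for isomorphisms $m$. Identities, coherence isomorphisms and braidings are the maps $[1,c]$, with $c$ the corresponding map of $\cat{C}$. The operations are
\begin{align*}
 [t,g] \circ [s,f] &= [s \otimes t,\ g \circ (f \otimes T)] && (g \colon B \otimes T \to C), \\
 [s,f] \otimes [t,g] &= [s \otimes t,\ (f \otimes g) \circ (A \otimes \sigma_{C,S} \otimes T)] && (g \colon C \otimes T \to D), \\
 \rest{[s,f]} &= [s,\ A \otimes s].
\end{align*}
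\end{definition}

Proposition~\ref{prop:S} checks that these operations obey the laws of a firm restriction category. The main theorem does not depend on that check, because it exhibits an operation-preserving bijection with such a category.

\section{Tensor-restriction categories}\label{sec:main}

This section states the axioms and proves the theorem.

\begin{definition}\cite[Definition~5.5]{HL}
A \emph{tensor-restriction point}, or \emph{point} for short, is a map $d \colon I \to X$ in a firm restriction category that has a tensor-total restriction inverse.
\end{definition}

The identity on $I$ is a point, and a point followed by an isomorphism is a point.

\begin{definition}\label{def:TR}\cite[Definition~5.7]{HL}
A firm restriction category is a \emph{tensor-restriction category} if it satisfies the following.
\begin{enumerate}
\item[(TR1)] Each $e \in \cO(I)$ is $s \circ d$ for some subunit $s$ and point $d \colon I \to S$.
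\item[(TR2)] Each subunit $s$ admits a point $d \colon I \to S$ with $s \circ d = \rest{d}$.
\item[(TR3)] Each element of $\cO(A)$ is $e \bullet A$ for exactly one $e \in \cO(I)$.
\item[(TR4)] Each tensor-total $f$ is $g \circ \rest{f}$ for exactly one restriction-total $g$.
\item[(TR5)] If $s \circ f = g \circ d$ for a subunit $s$ and a point $d$, then some $m$ satisfies $f = m \circ d$ and $g = s \circ m$.
\item[(TR6)] The tensor product of two points is a point.
\item[(TR7)] For points $d,d' \colon I \to X$, exactly one scalar $m$ satisfies $d' = d \circ m$.
\end{enumerate}
\end{definition}

Given (TR3), define $e_f \in \cO(I)$ for $f \colon A \to B$ by $\rest{f} = e_f \bullet A$. We now drop (TR5), drop the uniqueness from (TR7), and let $e_f$ take the place of $f$ in the hypothesis of (TR4).

\begin{definition}\label{def:GTR}
A \emph{generalised tensor-restriction category} is a firm restriction category satisfying (TR1), (TR2), (TR3), (TR6), and the following.
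\begin{enumerate}
\item[(TR4$'$)] Let $f \colon A \to B$. If $A \otimes t$ is invertible for every subunit $t$ through which $e_f$ factors, then $f = g \circ \rest{f}$ for exactly one restriction-total $g$.
\item[(TR7$'$)] For points $d,d' \colon I \to X$, some scalar $m$ satisfies $d' = d \circ m$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:printed}
Every tensor-restriction category is a generalised one.
\end{lemma}
\begin{proof}
Only (TR4$'$) needs proof. A point $d$ satisfies $d \circ 1 = d = d \circ \rest{d}$, so $\rest{d} = 1$ by the uniqueness in (TR7). Then $\cO(I) = \{1\}$ by (TR1), so every map is restriction-total by (TR3). Hence (TR4$'$) holds with $g = f$.
\end{proof}

For the rest of this section, $\cat{X}$ is a generalised tensor-restriction category. The first step matches subunits with domains of definition.

\begin{lemma}\label{lem:points}
Each subunit $s$ has exactly one point $d_s \colon I \to S$ with $s \circ d_s = \rest{d_s}$. Moreover:
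\begin{enumerate}
\item[(a)] $d_1 = 1$, $d_{s \otimes t} = d_s \otimes d_t$, and $d_{s \circ m} = m^{-1} \circ d_s$ for isomorphisms $m$;
\item[(b)] if $\rest{d_s}$ factors through a subunit $t$, then $S \otimes t$ is invertible, so $s \leq t$;
\item[(c)] $s \mapsto \rest{d_s}$ is a bijection $\ISub(\cat{X}) \to \cO(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Existence is (TR2). Suppose $d$ and $d'$ both qualify. By (TR7$'$) we have $d' = d \circ m$, so $\rest{d'} = s \circ d' = \rest{d} \circ m$, and hence $\rest{d} \circ \rest{d'} = \rest{d'}$. By symmetry $\rest{d} = \rest{d'}$, and so $d = d'$ because $s$ is monic.

Part (a) follows from this uniqueness and (TR6). For (b), the tensor-total map $d_s^\circ = d_s^\circ \circ d_s \circ d_s^\circ = \rest{d_s} \circ d_s^\circ$ also factors through $t$. The function in (c) is well defined by (a), and injective by (b) since $\rest{d_s}$ factors through $s$. It is surjective by (TR1): if $e = s \circ d$, then $e = \rest{e} = \rest{d}$, so $d = d_s$.
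\end{proof}

The second step is the universal property.

\begin{proposition}\label{prop:universal}
For each subunit $s$, the assignment $g \mapsto g \circ (A \otimes d_s)$ is a bijection from the restriction-total maps $A \otimes S \to B$ to the maps $f \colon A \to B$ with $e_f = \rest{d_s}$.
\end{proposition}
\begin{proof}
Put $d = d_s$ and $e = \rest{d}$. Then $s \circ d = e$, and cancelling $s$ from $s \circ d \circ s = e \bullet s$ gives $d \circ s = e \bullet S$. If $g$ is restriction-total, then $g \circ (A \otimes d)$ has restriction $A \otimes \rest{d} = e \bullet A$, as required.

Now let $e_f = e$, and put $h = f \circ (A \otimes s)$. Then
\[
 \rest{h} = \rest{\rest{f} \circ (A \otimes s)} = \rest{e \bullet (A \otimes s)} = e \bullet (A \otimes S),
\]
so $e_h = e$. For any $g \colon A \otimes S \to B$ we have
\[
 f = g \circ (A \otimes d) \quad\iff\quad h = g \circ \rest{h}.
\]
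Indeed, precomposing with $A \otimes s$ turns the left equation into the right one. Precomposing with $A \otimes d$ turns the right one into the left, because $e \bullet f = f$ and $e \bullet d = d$.

If $e_h$ factors through a subunit $t$, then $A \otimes S \otimes t$ is invertible by Lemma~\ref{lem:points}(b). So (TR4$'$) applies to $h$, and the right equation has exactly one restriction-total solution $g$.
\end{proof}

One consequence is that $\cS[\cT[\cat{X}]]$ makes sense.

\begin{lemma}\label{lem:total}
The category $\cT[\cat{X}]$ has the same subunits as $\cat{X}$, and is firm.
\end{lemma}
\begin{proof}
The two categories have the same isomorphisms, so it suffices to show that they have the same monomorphisms. Those of $\cat{X}$ lie in $\cT[\cat{X}]$ and are monic there. Conversely, let $m$ be monic in $\cT[\cat{X}]$, and let $m \circ f = m \circ f'$ in $\cat{X}$. Then $\rest{f} = \rest{f'}$. By Lemma~\ref{lem:points}(c) and Proposition~\ref{prop:universal}, we have $f = g \circ (A \otimes d_s)$ and $f' = g' \circ (A \otimes d_s)$ for one subunit $s$ of $\cat{X}$ and restriction-total $g$ and $g'$. The injectivity in Proposition~\ref{prop:universal} gives $m \circ g = m \circ g'$. Hence $g = g'$ and $f = f'$.
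\end{proof}

The theorem follows.

\begin{theorem}\label{thm:main}
Let $\cat{X}$ be a tensor-restriction category, or a generalised one. Then
\[
 G \colon \cS[\cT[\cat{X}]] \to \cat{X}, \qquad G(A) = A, \qquad G[s,f] = f \circ (A \otimes d_s)
\]
is an isomorphism of firm monoidal restriction categories.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:printed} it suffices to treat the generalised case. The map $G$ is well defined by Lemmas~\ref{lem:total} and~\ref{lem:points}(a). It is bijective on each homset by Lemma~\ref{lem:points}(c) and Proposition~\ref{prop:universal}: the former determines $s$, and the latter then determines $f$.

As $G[1,f] = f$, it preserves identities, coherence isomorphisms and braidings. Using $d_{s \otimes t} = d_s \otimes d_t$, the interchange law, and naturality of $\sigma$, we find
\begin{align*}
 G[t,g] \circ G[s,f]
  &= g \circ (f \otimes T) \circ (A \otimes d_s \otimes d_t) \\
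  &= G([t,g] \circ [s,f]), \\
 G[s,f] \otimes G[t,g]
  &= (f \otimes g) \circ (A \otimes \sigma_{C,S} \otimes T) \circ (A \otimes C \otimes d_s \otimes d_t) \\
  &= G([s,f] \otimes [t,g]), \\
 \rest{G[s,f]} &= A \otimes \rest{d_s} = (A \otimes s) \circ (A \otimes d_s) = G\big(\rest{[s,f]}\big).
\end{align*}
So $G$ is an isomorphism of braided monoidal restriction categories, and as such it preserves and reflects subunits.
\end{proof}

\section{The converse}\label{sec:converse}

This section shows that the hypotheses of Theorem~\ref{thm:main} cannot be weakened: every $\cS[\cat{C}]$ satisfies Definition~\ref{def:GTR}. Fix a firm monoidal category $\cat{C}$, and write
\[
 J(f) = [1,f], \qquad \varepsilon_s = [s,s] \colon I \to I, \qquad \delta_s = [s,S] \colon I \to S.
\]
We begin with an instance of the coreflection in~\cite[Proposition~4.5]{EHT}.

\begin{lemma}\label{lem:braid}
For a subunit $s$, the braiding $\sigma_{C,S}$ is the only $k \colon C \otimes S \to S \otimes C$ with $(s \otimes C) \circ k = C \otimes s$. In particular $\sigma_{C,S} = \sigma_{S,C}^{-1}$.
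\end{lemma}
\begin{proof}
Both maps satisfy the equation by naturality. As $s \otimes C \otimes S$ is invertible, the equation determines $k \otimes S$. As $C \otimes S \otimes s$ is invertible, $k$ is then determined by $k \circ (C \otimes S \otimes s) = (S \otimes C \otimes s) \circ (k \otimes S)$.
\end{proof}

\begin{proposition}\label{prop:S}
The category $\cS[\cat{C}]$ is a firm restriction category. The functor $J$ is an isomorphism $\cat{C} \to \cT[\cS[\cat{C}]]$, and the subunits of $\cS[\cat{C}]$ are the maps $J(s)$ for subunits $s$ of $\cat{C}$.
\end{proposition}
\begin{proof}
The unit and associativity laws for $\circ$ and $\otimes$ follow from the formulas and the hexagon identities, and the coherence axioms are inherited along $J$. If $[s,f]$ and $[t,g]$ are followed by $[s',f']$ and $[t',g']$, the two sides of the interchange law differ by the change of representative $S \otimes \sigma_{T,S'} \otimes T'$. For naturality of the braiding, the second component of $J(\sigma_{B,D}) \circ ([s,f] \otimes [t,g])$ is, omitting identity factors,
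\[
 (g \otimes f) \circ \sigma_{A,T} \circ \sigma_{A,C} \circ \sigma_{S,T} \circ \sigma_{S,C} \circ \sigma_{C,S}.
\]
The last two factors cancel by Lemma~\ref{lem:braid}, and $\sigma_{S,T}$ is a change of representative. What remains is $([t,g] \otimes [s,f]) \circ J(\sigma_{A,C})$.

From $\varepsilon_s \bullet [t,f] = [t \otimes s, f \otimes s]$ we get
\[
 \rest{[s,f]} = \varepsilon_s \bullet A, \qquad
 \varepsilon_s \bullet [s,f] = [s,f], \qquad
 \varepsilon_s \bullet \varepsilon_t = \varepsilon_{s \otimes t}.
\]
Both $\circ$ and $\otimes$ take the meet of first components, so the four restriction axioms and $\rest{f \otimes g} = \rest{f} \otimes \rest{g}$ follow by moving scalars. The map $[s,f]$ is restriction-total exactly when $s = 1$. Finally, $J(g) \circ [s,f] = [s, g \circ f]$ shows that $J$ preserves and reflects monomorphisms, which gives the subunits and firmness.
\end{proof}

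\begin{lemma}\label{lem:pointsinS}
The points of $\cS[\cat{C}]$ are the maps $[s,f] \colon I \to X$ with $f \colon S \to X$ invertible.
\end{lemma}
\begin{proof}
We have $J(s) \circ \delta_s = \varepsilon_s = \rest{\delta_s}$, and so $\delta_s \circ J(s) = \varepsilon_s \bullet S$ because $J(s)$ is monic. Thus $\varepsilon_s \bullet J(s)$ is a restriction inverse of $\delta_s$. If it factors through $J(t)$, then so does its composite $[s,s]$ with $\delta_s$, whence $s \leq t$. Therefore $\delta_s$ is a point, and so is $[s,f] = J(f) \circ \delta_s$ for invertible $f$.

Conversely, let $d = [s,f]$ be a point. Comparing first components in the equations for a restriction inverse shows that $d^\circ$ has the form $[s,g]$. The equations then read
\[
 g \circ (f \otimes S) = s \otimes s, \qquad f \circ (g \otimes S) = X \otimes s \otimes s.
\]
As $d^\circ = \varepsilon_s \circ d^\circ$ factors through $J(s)$, the map $X \otimes s$ is invertible. So the second equation makes $f$ split epic. The first makes $f \otimes S$ monic, and hence also $f = (X \otimes s) \circ (f \otimes S) \circ (S \otimes s)^{-1}$.
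\end{proof}

\begin{theorem}\label{thm:converse}
Every $\cS[\cat{C}]$ is a generalised tensor-restriction category, and also satisfies \textup{(TR4)} and \textup{(TR5)}.
\end{theorem}
\begin{proof}
The equation $J(s) \circ \delta_s = \varepsilon_s = \rest{\delta_s}$ gives (TR1) and (TR2). The equation $\rest{[s,f]} = \varepsilon_s \bullet A$ gives (TR3), and Lemma~\ref{lem:pointsinS} gives (TR6). If points $d = [s,f]$ and $d' = [t,g]$ share a codomain, then $S \cong T$, so $s$ and $t$ are the same subobject. Then $d \circ (d^\circ \circ d') = \varepsilon_s \bullet d' = d'$, which is (TR7$'$).

Both $\varepsilon_s$ and $[s,f] = \varepsilon_s \bullet [s,f]$ tensor-restrict to $J(s)$. So the hypothesis of either (TR4$'$) or (TR4) makes $A \otimes s$ invertible. Then $J(g) \circ \rest{[s,f]} = [s, g \circ (A \otimes s)]$ equals $[s,f]$ for exactly one $g$.

In (TR5) we may take the point to be $\delta_s$. If $J(t) \circ f = [r,k] \circ \delta_s = [s \otimes r, k]$, then $f = [s \otimes r, l]$ with $t \circ l = k$, and $m = [r,l]$ is the required lift.
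\end{proof}

Together with Theorem~\ref{thm:main}, this shows that (TR4) and (TR5) follow from Definition~\ref{def:GTR}. It also gives a corrected form of~\cite[Theorem~5.18]{HL}. A \emph{morphism} of firm categories is a strong monoidal functor preserving subunits. A \emph{morphism} of generalised tensor-restriction categories must also preserve restrictions and points.

\begin{theorem}\label{thm:equivalence}
The constructions $\cS$ and $\cT$ form an equivalence between the category of firm monoidal categories and that of generalised tensor-restriction categories.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:total} makes $\cT$ a functor. For a morphism $H$ of firm categories, put $\cS[H][s,f] = [Hs,Hf]$, suppressing the structure isomorphisms of $H$. This preserves composition and restriction by Definition~\ref{def:S}, subunits by Proposition~\ref{prop:S}, and points by Lemma~\ref{lem:pointsinS}. It is monoidal because Lemma~\ref{lem:braid} forces $H\sigma_{C,S} = \sigma_{HC,HS}$. The isomorphism $J$ is natural by construction. The isomorphism $G$ is natural because a morphism $F$ sends $d_s$ to $d_{Fs}$, by the uniqueness in Lemma~\ref{lem:points}.
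\end{proof}

\section{Alternative axiomatisations}\label{sec:alternatives}

We depart from~\cite{HL} in (TR7), in (TR4), and in asking morphisms to preserve points. This section gives one example for each change.

\begin{example}
The proof of Lemma~\ref{lem:printed} shows that under Definition~\ref{def:TR} every map is restriction-total. But $\varepsilon_s$ is not restriction-total when $s \neq 1$. So, contrary to~\cite[Proposition~5.8]{HL}, the printed (TR7) fails in $\cS[\cat{C}]$ whenever $\cat{C}$ has a nontrivial subunit, as $\cat{Set}$ does.
\end{example}

One might hope that relaxing (TR7) is enough. The original proof applies (TR4) after asserting that a map is always tensor-total once it is tensored with its own subunit~\cite[Proposition~5.14]{HL}. This fails in $\cS[\cat{Vect}_k]$: the map $[1,0] \colon k \to k$ has subunit $1$, yet tensor-restricts to the zero subunit. The next example shows that no other argument can fill the gap.

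\begin{example}\label{ex:counter}
Let $L$ be the chain $0 < u < 1$, with meet written as juxtaposition. Let $\cat{X}$ have the elements of $L$ as objects, with meet as tensor product. A morphism $A \to B$ is a pair $(e,p) \in L^2$ such that
\[
 p \leq B, \qquad\text{and}\qquad p = Ae \ \text{ or } \ (e,p) = (u,0).
\]
Composition and tensor product of morphisms are both componentwise meet. They preserve the displayed condition, since a meet with $(u,0)$ is $(u,0)$ or $(0,0)$. The identity on $A$ is $(1,A)$, the braiding is the identity, and $\rest{(e,p)} = (e,Ae)$. The laws of a monoidal restriction category follow from $p \leq ABe$. The restriction-total maps are the $(1,A) \colon A \to B$ with $A \leq B$, and they are monic. So $\cT[\cat{X}] = L$, the subunits are the maps $(1,S) \colon S \to 1$, and $\cat{X}$ is firm.

A map $(e,p) \colon A \to B$ tensor-restricts to $S$ exactly when $p \leq S$, so it is tensor-total exactly when $p = A$. In that case $A \leq B$, and $(1,A)$ witnesses (TR4). If $(e,p) \colon 1 \to X$ has restriction inverse $(e',X)$, then $(ee',p) = (e,e) = (e',X)$. So the points are the maps $(X,X) \colon 1 \to X$. This gives (TR1), (TR2) and (TR6), and it gives (TR7$'$) in the strong form that points with the same codomain are equal. Axiom (TR3) holds because $(e,Ae) = (e,e) \bullet A$. For (TR5), if $(1,S) \circ f = (e,p) \circ (X,X)$, then $f = (eX,p)$ and $p \leq S$, so $(e,p) \colon X \to S$ is the lift.

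Thus $\cat{X}$ satisfies (TR1)--(TR6) and (TR7$'$). But it has four scalars, namely $(1,1)$, $(u,u)$, $(0,0)$ and $(u,0)$, whereas each homset of $\cS[L]$ has at most three elements. So $\cat{X}$ is not even equivalent to $\cS[\cT[\cat{X}]]$.
\end{example}

\begin{example}
With $L$ as above, a map $A \to B$ in $\cS[L]$ is an element $e \in L$ with $Ae \leq B$. Fix all objects, and act on maps by $1 \mapsto 1$, $u \mapsto 0$ and $0 \mapsto 0$. This is a strict monoidal endofunctor of $\cS[L]$ that preserves restrictions and subunits, which is all that~\cite[Definition~5.17]{HL} asks of a morphism. It is the identity on restriction-total maps, but it is not the identity. So $\cT$ is not faithful on such functors, and Theorem~\ref{thm:equivalence} needs the preservation of points.
\end{example}

\end{document}
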